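\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oK}{\overline{K}}

\begin{document}

\title{On the densities of large cliques and independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H{o}s conjectured that the random red/blue coloring of $K_n$ asymptotically minimizes the number of monochromatic $r$-cliques, and Thomason refuted this for every $r\ge4$. For which sets of clique sizes can one sequence of colorings beat the random coloring simultaneously? We show that among sets of integers $r\ge 4$ these are exactly the finite ones. Every convergent sequence of colorings that is not quasirandom has exponentially (in $r^2$) more monochromatic $r$-cliques than the random coloring, for all large $r$. On the other hand, near the random coloring Goodman's inequality is the only constraint on any finite list of clique and independent set densities. Consequently these densities force quasirandomness, although no finitely many of them do.
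\end{abstract}

\section{Introduction}\label{sec:intro}

By Ramsey's theorem, a large graph cannot avoid both the clique $K_r$ and the independent set $\oK_s$. It is natural to ask which pairs of densities of these two graphs are possible. For a $k$-vertex graph $H$, let $d(H;G)$ be the proportion of $k$-sets of vertices of $G$ that induce a copy of $H$. Huang, Linial, Naves, Peled and Sudakov \cite{hlnps} determined how large one of $d(K_r;G)$ and $d(\oK_s;G)$ can be when the other is given, and asked how small it can be. When $r=2$ or $s=2$ this is answered by the clique density theorem of Reiher \cite{reiher}. When $r=s=3$ the answer is Goodman's inequality $d(K_3;G)+d(\oK_3;G)\ge\frac14-o(1)$, see \cite{goodman}. For larger values only isolated cases are known \cite{ppss}.

It is convenient to work with limits of graph sequences; see \cite{lovasz} for background. A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$, and we identify graphons that agree almost everywhere. We put
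\[
d(K_r;W):=\int_{[0,1]^r}\prod_{i<j}W(x_i,x_j)\,dx,\qquad d(\oK_r;W):=d(K_r;1-W).
\]
Every sequence of graphs of growing order has a subsequence whose densities converge to those of a graphon, and every graphon arises in this way. The sequence is quasirandom of density $p$, in the sense of \cite{cgw}, exactly when its limit is the constant $p$.

The central case of the minimization problem is the diagonal one. Let $c_r$ be the minimum of $d(K_r;W)+d(\oK_r;W)$ over all $W$. Erd\H{o}s \cite{erdos} conjectured that $c_r=2^{1-\binom r2}$, the value at $W=1/2$. Thomason \cite{thomason} disproved this for every $r\ge4$. For large $r$ it is known that
\[
C^{-(1+o(1))r^2}\le c_r\le 0.835\cdot2^{1-\binom r2},\qquad C\approx2.18,
\]
by results of Conlon \cite{conlon} and of Jagger, \v{S}\v{t}ov\'{\i}\v{c}ek and Thomason \cite{jst}. For recent bounds on $c_4$ and $c_5$ see \cite{ef,ppss}. Conlon suggested that $C$ might be replaced by $\sqrt2$, so that the random coloring would have the right exponent; see also the discussion in \cite{el}.

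The known counterexamples are built for a given value of $r$. In this paper we study what a single graphon can achieve for many values. Our first theorem says that for large cliques every graphon loses to the random graph of any given density, and by a wide margin.

\begin{theorem}\label{thm:main}
Let $0<p<1$ and $C\ge1$, and let $W$ be a graphon other than the constant $p$. There exist $\delta>0$ and $r_0$ such that, whenever $r,s\ge r_0$ and $1/C\le r/s\le C$,
\[
d(K_r;W)\ge(p+\delta)^{\binom r2}\qquad\text{or}\qquad d(\oK_s;W)\ge(1-p+\delta)^{\binom s2}.
\]
\end{theorem}

In particular, each graphon satisfies the inequality conjectured by Erd\H{o}s for all sufficiently large $r$. Our second theorem shows that for bounded $r$ the situation is the opposite one.

\begin{theorem}\label{thm:local}
For every $R\ge4$ there is $\epsilon>0$ with the following property. Let $a_r,b_r$, for $3\le r\le R$, be real numbers within $\epsilon$ of $2^{-\binom r2}$, with $a_3+b_3\ge\frac14$. Then there is a non-constant graphon $W$ of edge density $\frac12$ such that
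\[
d(K_r;W)=a_r\quad\text{and}\quad d(\oK_r;W)=b_r\qquad\text{for all }3\le r\le R.
\]
\end{theorem}

Thus at edge density $\frac12$, Goodman's inequality is the only constraint near the random graph. Together the two theorems give a complete dichotomy.

\begin{corollary}\label{cor:dichotomy}
For a set $\mathcal R$ of integers greater than $3$, the following are equivalent.
\begin{enumerate}
\item The set $\mathcal R$ is infinite.
\item No graphon satisfies $d(K_r;W)+d(\oK_r;W)<2^{1-\binom r2}$ for all $r\in\mathcal R$.
\item The only graphon with $d(K_r;W)=d(\oK_r;W)=2^{-\binom r2}$ for all $r\in\mathcal R$ is the constant $\frac12$.
\end{enumerate}
\end{corollary}

This should be compared with a theorem of Shapira and Tyomkyn \cite{st}, that the densities of all cliques do not force quasirandomness. Another related result is due to Franek and R\"odl \cite{fr}, and was extended by Cs\'oka, Hubai and Lov\'asz \cite{chl}. They fix the clique, and show that the inequality of Erd\H{o}s holds for small perturbations of the random coloring in any fixed direction. In Theorem \ref{thm:main} the coloring is arbitrary and the clique grows.

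We also obtain a version in which $W$ may depend on the size of the clique. A \emph{step graphon} with $m$ steps is one that is constant on each product $V_a\times V_b$, for some measurable partition $V_1,\dots,V_m$ of $[0,1]$.

\begin{theorem}\label{thm:uniform}
For every $\epsilon>0$ there exist $\eta>0$ and $t_0$ such that the following holds for $t\ge t_0$. If $W$ is within $L^1$-distance $\eta$ of a step graphon with at most $e^{\eta t}$ steps, then
\[
d(K_t;W)^{1/\binom t2}+d(\oK_t;W)^{1/\binom t2}\ge1-\epsilon .
\]
\end{theorem}

Constant graphons show that $1$ is the right bound. The exponential number of steps is also of the right order, since a construction of Brada\v{c} \cite{bradac} violates the conclusion with $O_\eta(4^t)$ steps. Theorem \ref{thm:uniform} implies that any graphon can beat the random exponent at only boundedly many scales.

\begin{corollary}\label{cor:scales}
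For every $0<\epsilon\le\frac14$ there is $K$ with the following property. Let $t_1<t_2<\cdots$ be integers with $t_1\ge K$ and $t_{j+1}\ge8^{t_j^2}$. Then every graphon $W$ satisfies
\[
\max\{d(K_{t_j};W),\,d(\oK_{t_j};W)\}\ge\left(\tfrac12-\epsilon\right)^{\binom{t_j}2}
\]
for all but at most $K$ values of $j$.
\end{corollary}

These results fall short of Conlon's suggestion, in which $W$ is unrestricted and may depend on $r$. They do not improve the bounds on $c_r$ itself.

In the next section we prove a counting lemma for cliques in structures that we call frames. Section \ref{sec:main} contains the proof of Theorem \ref{thm:main}, and Section \ref{sec:uniform} treats the uniform version. In Section \ref{sec:local} we prove Theorem \ref{thm:local}. We close with some remarks and open problems. Throughout, $\mu$ is Lebesgue measure and logarithms are natural.

\section{Frames}\label{sec:frames}

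A graphon need not be close to a constant on any square $A\times A$, but it is close to a constant on many rectangles. This suggests the following definition.

\begin{definition}
Let $k\ge2$. An \emph{$\eta$-frame} of order $k$ in $W$ consists of sets $V_1,\dots,V_k\subseteq[0,1]$ of positive measure, not necessarily disjoint, and numbers $p_{ab}\in[0,1]$ for $a<b$, such that $W\ge p_{ab}$ on all but an $\eta$-fraction of $V_a\times V_b$. The \emph{strength} of the frame is the geometric mean of the $\binom k2$ numbers $p_{ab}$.
\end{definition}

We wish to build a large clique by taking a small clique in each part of a frame. The small cliques come from a counting form of the Erd\H{o}s--Szekeres argument, of the kind used by Conlon \cite{conlon}. For measurable $f:[0,1]\to[0,1]$, write $|f|=\int f$ and
\[
\kappa_a(W;f):=\int_{[0,1]^a}\prod_if(x_i)\prod_{i<j}W(x_i,x_j)\,dx,\qquad\kappa_0:=1.
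\]
This quantity is increasing in $f$, and $\kappa_a(W;1)=d(K_a;W)$.

\begin{lemma}\label{lem:es}
Let $0<\gamma<1$, let $a,b\ge0$ be integers, and put $\rho=\frac12\gamma^a(1-\gamma)^b|f|$. Then $\kappa_a(W;f)\ge\rho^a$ or $\kappa_b(1-W;f)\ge\rho^b$.
\end{lemma}

\begin{proof}
We use induction on $a+b$, the claim being trivial if $ab=0$. Suppose that both inequalities fail. Call $x$ \emph{red} if $|fW(x,\cdot)|\ge\gamma|f|$, and \emph{blue} otherwise. For a red $x$, apply the induction hypothesis to $fW(x,\cdot)$ and $(a-1,b)$. The corresponding value of $\rho$ is at least the original one, and the second alternative would give $\kappa_b(1-W;f)\ge\rho^b$. Hence $\kappa_{a-1}(W;fW(x,\cdot))\ge\rho^{a-1}$.

If the integral of $f$ over the red points is at least $|f|/2$, then $\kappa_a(W;f)\ge\frac12|f|\rho^{a-1}\ge\rho^a$, a contradiction. Otherwise the integral over the blue points is at least $|f|/2$. Every blue $x$ satisfies $|f\cdot(1-W(x,\cdot))|\ge(1-\gamma)|f|$, so the same argument applies with the colors exchanged.
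\end{proof}

The exceptional pairs of a frame cannot be ignored. A clique of size $t$ spans about $\eta t^2$ of them, and they may fill the exponentially small sets that a greedy construction produces. We avoid them by discarding a few of the vertices already chosen each time we enter a new part. This device comes from the proof of the Erd\H{o}s--Stone theorem \cite{es}.

\begin{lemma}\label{lem:count}
For every $\epsilon>0$ and every sufficiently large $k$ there exist $\eta>0$ and $t_0$ such that the following holds for $t\ge t_0$. Suppose that $W$ has an $\eta$-frame of order $k$ and strength $P$, all of whose parts have measure at least $e^{-\eta t}$. Then $d(\oK_t;W)\ge e^{-\epsilon t^2}$, or
\[
d(K_r;W)\ge P^{\binom r2}e^{-\epsilon t^2}\qquad\text{for every }4k^2\le r\le t.
\]
\end{lemma}

\begin{proof}
Let $k\ge2$ satisfy $(3\log k+2)/k\le\epsilon/8$. Choose $0<\xi\le1/(2k^2)$ so small that, for large $t$, a set of size $3t$ has at most $L:=e^{\epsilon t/32}$ subsets of size at most $2k\xi t$. Then choose $\eta>0$ with
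\[
k\sqrt\eta\le\tfrac12,\qquad12\sqrt\eta\le\xi,\qquad\eta\le\epsilon/32 .
\]
Let $t$ be large, assume that $d(\oK_t;W)<e^{-\epsilon t^2}$, and fix $r$.

For $a<b$, call a pair $(x,y)\in V_a\times V_b$ \emph{bad} if $W(x,y)<p_{ab}$. Delete from each $V_a$ the points that form bad pairs with more than a $\sqrt\eta$-fraction of some $V_b$ with $b>a$. By Markov's inequality we delete at most half of each part. We keep the names $V_a$ for the remaining sets. Each has measure at least $\frac12e^{-\eta t}$, and every $x\in V_a$ forms bad pairs with at most a $2\sqrt\eta$-fraction of each later part.

Put $m=\lceil r/k\rceil$, $D=\lceil\xi t\rceil$ and $m_j=m+(k-j)D$, so that $m_j\le3t/k$ for $0\le j\le k$. We consider tuples $Q$ that consist of $j$ blocks of points, the $a$-th block taken from $V_a$. Set $w(Q)=0$ if two points in different blocks form a bad pair. Otherwise let $w(Q)$ be the product of $W$ over all pairs that lie in a common block. Deleting points from $Q$ cannot decrease $w(Q)$. Let $N_j$ be the integral of $w$ over the tuples with $j$ blocks of size $m_j$, where $N_0=1$. We claim that
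\begin{equation}\label{eq:step}
N_{j+1}\ge L^{-1}e^{-3\epsilon t^2/(4k)}N_j\qquad\text{for }0\le j<k.
\end{equation}

For a tuple $Q$ with $j$ blocks, let $Y(Q)$ be the set of points of $V_{j+1}$ that form no bad pair with a point of $Q$. Call a set of positions \emph{admissible} if it has exactly $D$ positions in each block. When the blocks have size $m_j$, there are at most $L$ admissible sets.

Fix $Q$ with $j$ blocks of size $m_j$. It has at most $3t$ points, so a random point of $V_{j+1}$ forms on average at most $6\sqrt\eta\,t\le D/2$ bad pairs with them. Hence at least half of the points of $V_{j+1}$ form at most $D$ bad pairs. Each such point lies in $Y(Q_{-I})$ for some admissible $I$, where $Q_{-I}$ is obtained by deleting the positions in $I$. Therefore some admissible $I$ satisfies
\[
\mu(Y(Q_{-I}))\ge\frac{e^{-\eta t}}{4L}\ge\lambda:=\tfrac14e^{-\epsilon t/16}.
\]
Summing over $I$ and integrating out the deleted points, we obtain
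\begin{equation}\label{eq:drop}
N_j\le L\int w(Q')\,\mathbf 1\{\mu(Y(Q'))\ge\lambda\}\,dQ',
\end{equation}
where $Q'$ ranges over the tuples with $j$ blocks of size $m_{j+1}$.

Now let $Y$ be any set of measure at least $\lambda$. Apply Lemma \ref{lem:es} with $f=\mathbf 1_Y$, $\gamma=1/k$, $a=m_{j+1}$ and $b=t$. Here
\[
\rho\ge\tfrac12k^{-3t/k}e^{-2t/k}\lambda\ge\tfrac18e^{-3\epsilon t/16}\ge e^{-\epsilon t/4}.
\]
The second alternative of the lemma contradicts our assumption on $d(\oK_t;W)$. So $\kappa_{m_{j+1}}(W;\mathbf 1_Y)\ge e^{-3\epsilon t^2/(4k)}$. Since
\[
N_{j+1}=\int w(Q')\,\kappa_{m_{j+1}}(W;\mathbf 1_{Y(Q')})\,dQ',
\]
inequality \eqref{eq:step} follows from \eqref{eq:drop}.

Iterating \eqref{eq:step} gives $N_k\ge L^{-k}e^{-3\epsilon t^2/4}\ge e^{-\epsilon t^2}$. A tuple counted by $N_k$ has $km\ge r$ points, and $W\ge p_{ab}$ on every pair between its blocks $a$ and $b$. Thus
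\[
d(K_r;W)\ge d(K_{km};W)\ge N_k\,P^{\binom k2m^2}.
\]
Finally, $\binom k2m^2\le\frac12(1-\frac1k)(r+k)^2\le\binom r2$ for $r\ge4k^2$, and $P\le1$.
\end{proof}

\section{Main result}\label{sec:main}

We now find in $W$, or in $1-W$, frames that are strictly stronger than those of the random graph.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The statement is unchanged if we replace $(W,p,r,s)$ by $(1-W,1-p,s,r)$. So we may assume that, for some $\delta_0>0$, the set $S=\{(x,y):W(x,y)\ge p+\delta_0\}$ has positive measure. Choose $\delta>0$ with
\[
4\delta<p,\qquad\delta<\delta_0,\qquad\sqrt{(p-4\delta)(p+\delta_0-\delta)}\ge p+2\delta .
\]
Write $t=\max\{r,s\}$. Since $r,s\ge t/C$, we may fix $\epsilon>0$ such that for all large $t$,
\begin{equation}\label{eq:eps}
e^{-\epsilon t^2}\ge\Big(\frac{p+\delta}{p+2\delta}\Big)^{\binom r2}\quad\text{and}\quad e^{-\epsilon t^2}\ge\Big(\frac{1-p+\delta}{1-p+2\delta}\Big)^{\binom s2}.
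\end{equation}
Fix $k$ and $\eta$ so that Lemma \ref{lem:count} applies, with this $\epsilon$, to $\eta$-frames of order $k$ and of order $2k$. Let $R$ be the Ramsey number $R(k,k)$.

Choose $x_1,\dots,x_R,y_1,\dots,y_R\in[0,1]$ independently and uniformly. By two applications of Jensen's inequality, all pairs $(x_i,y_j)$ lie in $S$ with positive probability. Almost surely, the points lie in $(0,1)$ and every pair of distinct points among them is a Lebesgue point of $W$. Fix an outcome with these properties, and surround each point by an interval of length $\nu$ centered at it. If $\nu$ is small enough, then on the product of any two of the intervals, $W$ is within $\delta$ of its value at the center outside an $\eta$-fraction. The number $\nu$ does not depend on $t$, so $\nu\ge e^{-\eta t}$ for large $t$.

Call a pair of points \emph{low} if $W<p-3\delta$ on it. Suppose first that some $k$ of the $x_i$, or some $k$ of the $y_j$, span only low pairs. Their intervals form an $\eta$-frame in $1-W$ of strength $1-p+2\delta$. Lemma \ref{lem:count} gives
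\[
d(K_r;W)\ge d(K_t;W)\ge e^{-\epsilon t^2}\qquad\text{or}\qquad d(\oK_s;W)\ge(1-p+2\delta)^{\binom s2}e^{-\epsilon t^2}.
\]

Otherwise there are $k$ of the $x_i$, and also $k$ of the $y_j$, that span no low pair. Their $2k$ intervals form an $\eta$-frame in $W$, with $p_{ab}=p-4\delta$ within each of the two groups and $p_{ab}=p+\delta_0-\delta$ between the groups. More than half of the pairs go between the groups, so the strength is at least $p+2\delta$. Now Lemma \ref{lem:count} gives
\[
d(\oK_s;W)\ge e^{-\epsilon t^2}\qquad\text{or}\qquad d(K_r;W)\ge(p+2\delta)^{\binom r2}e^{-\epsilon t^2}.
\]
Both $p+2\delta$ and $1-p+2\delta$ are at most $1$. So in each of the four cases the theorem follows from \eqref{eq:eps}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dichotomy}]
If $W$ is not the constant $\frac12$, then Theorem \ref{thm:main} gives
\[
d(K_r;W)+d(\oK_r;W)\ge(\tfrac12+\delta)^{\binom r2}>2^{1-\binom r2}
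\]
for all large $r$. Hence the first statement implies the other two. If $\mathcal R$ is finite, apply Theorem \ref{thm:local} with $a_3=b_3=\frac18$. Taking $a_r=b_r$ slightly below $2^{-\binom r2}$ for $r\ge4$ refutes the second statement. Taking them equal to $2^{-\binom r2}$ refutes the third.
\end{proof}

\section{Uniform bounds}\label{sec:uniform}

In the previous section the parts of the frame had constant measure. Lemma \ref{lem:count} allows them to be exponentially small, and this gives Theorem \ref{thm:uniform}.

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
We may assume that $\epsilon<1$. Let $k$ and $\eta_1$ be given by Lemma \ref{lem:count} for $\epsilon/12$, and let $R=R(k,k)$. Choose $\eta\le\eta_1/2$ with $4\eta R^2/(\epsilon\eta_1)\le\frac12$, and let $W'$ be the step graphon in the statement. Write $u$ and $v$ for the $\binom t2$-th roots of $d(K_t;W)$ and $d(\oK_t;W)$. Suppose that $u+v<1-\epsilon$, and put $p=u+\epsilon/2$. Then $v<1-p-\epsilon/2$.

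Choose $R$ random points, and let $V_1,\dots,V_R$ be the steps that contain them. The steps of measure less than $e^{-\eta_1t}$ have total measure at most $e^{-\eta_1t/2}$. For $a\ne b$, the average of $|W-W'|$ over $V_a\times V_b$ has expectation at most $\eta$. So for large $t$ there is an outcome in which every $V_a$ has measure at least $e^{-\eta_1t}$ and all these averages are at most $\epsilon\eta_1/4$. In particular, $|W-W'|\le\epsilon/4$ outside an $\eta_1$-fraction of each $V_a\times V_b$.

By the choice of $R$, there are $k$ indices between which $W'$ is always at least $p$, or always less than $p$. In the first case we have an $\eta_1$-frame in $W$ of strength $p-\epsilon/4$. Since $t^2\le3\binom t2$, Lemma \ref{lem:count} yields
\[
v\ge e^{-\epsilon/4}>1-\tfrac\epsilon4\qquad\text{or}\qquad u\ge(p-\tfrac\epsilon4)e^{-\epsilon/4}>p-\tfrac\epsilon2,
\]
and both are impossible. In the second case we have an $\eta_1$-frame in $1-W$ of strength $1-p-\epsilon/4$. This yields $u>1-\epsilon/4$ or $v>1-p-\epsilon/2$, again a contradiction.
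\end{proof}

For a partition $\mathcal P$, let $W_{\mathcal P}$ be the step graphon obtained by averaging $W$ over the products of its parts. We use two standard facts about the cut norm \cite{fk,lovasz}. First, for $\gamma>0$ every partition $\mathcal P$ has a refinement $\mathcal P'$ with at most $4^{1/\gamma^2}|\mathcal P|$ parts such that $\|W-W_{\mathcal P'}\|_\square\le\gamma$. Second, $|d(K_t;W)-d(K_t;W')|\le\binom t2\|W-W'\|_\square$ for any two graphons. The next proof iterates the first fact, as in the strong regularity lemma \cite{afks}.

\begin{proof}[Proof of Corollary \ref{cor:scales}]
Let $\eta$ be given by Theorem \ref{thm:uniform}, and let $K>\eta^{-2}$ be a sufficiently large integer. The growth condition passes to subsequences. So it suffices to show that the inequality holds for at least one of $t_1,\dots,t_K$.

Start with the trivial partition $\mathcal P_0$, and refine $\mathcal P_{j-1}$ to $\mathcal P_j$ with $\gamma=2^{-t_j^2}$. Write $W_j=W_{\mathcal P_j}$. Then
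\[
\log|\mathcal P_j|\le\log4\cdot\sum_{i\le j}4^{t_i^2}\le\eta\,t_{j+1}.
\]
The differences $W_j-W_{j-1}$ are orthogonal, so $\sum_j\|W_j-W_{j-1}\|_2^2\le1$. Hence $\|W_j-W_{j-1}\|_1\le\eta$ for some $1\le j\le K$. Put $t=t_j$. By Theorem \ref{thm:uniform}, one of $d(K_t;W_j)$ and $d(\oK_t;W_j)$ is at least $(\frac12-\frac\epsilon2)^{\binom t2}$. Passing from $W_j$ to $W$ changes it by at most $\binom t22^{-t^2}$. As $\frac12-\frac\epsilon2\ge\frac38$ and $t$ is large, it remains at least $(\frac12-\epsilon)^{\binom t2}$.
\end{proof}

We end this section by showing that the hypothesis of Theorem \ref{thm:uniform} is needed. The example is the binary case of a construction of Brada\v{c} \cite{bradac}, and we include the short computation. A vertex is a triple $(x,y,\theta)$, where $x,y\in\F_2^{t-1}$ satisfy $x\cdot y=1$ and $\theta\in[0,1]$. For $\theta<\theta'$, join $(x,y,\theta)$ to $(x',y',\theta')$ when $x\cdot y'=0$. The resulting graphon is within $\eta$ of one with at most $4^t\lceil1/\eta\rceil$ steps. A $t$-clique would give a triangular matrix $(x_i\cdot y_j)$ with unit diagonal and rank less than $t$. So the density of $K_t$ is zero.

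An independent set, ordered by $\theta$, has $x_i\cdot y_j=1$ for all $i<j$. At the cost of a factor $3^t$, we may treat all the vectors as uniform and independent. Let $I$ be the set of $i$ for which $x_i$ lies in the span of its predecessors. A given $I$ has probability at most $\prod_{i\in I}2^{i-t}$. Given the $x_i$, the equations hold with probability at most $2^{-\binom t2}\prod_{i\in I}2^{t-i}$. Summing over $I$, the density of $\oK_t$ is at most $6^t2^{-\binom t2}$. Thus the sum in Theorem \ref{thm:uniform} is at most $\frac12+o(1)$.

\section{Finitely many clique sizes}\label{sec:local}

In this section we prove Theorem \ref{thm:local}. A \emph{kernel} is a symmetric measurable function $U$ with values in $[-1,1]$. We allow kernels on finite probability spaces, and view them as step functions on $[0,1]^2$. For a graph $H$ on $[r]$, let
\[
t(H,U)=\int\prod_{ij\in E(H)}U(x_i,x_j)\,dx.
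\]
Call $U$ \emph{balanced} if $\int U(x,y)\,dy=0$ for all $x$. In that case $t(H,U)=0$ whenever $H$ has a vertex of degree one.

Let $E_r(U)$ and $O_r(U)$ be the sums of $t(H,U)$ over the \emph{connected} graphs $H$ on $[r]$ with an even and an odd number of edges, respectively. For $W=(1+U)/2$, expand the product that defines the clique density, and group the terms by their components. This gives
\begin{equation}\label{eq:expand}
\begin{aligned}
2^{\binom r2}d(K_r;W)&=\sum_\pi\prod_{I\in\pi}\big(E_{|I|}(U)+O_{|I|}(U)\big),\\
2^{\binom r2}d(\oK_r;W)&=\sum_\pi\prod_{I\in\pi}\big(E_{|I|}(U)-O_{|I|}(U)\big),
\end{aligned}
\end{equation}
where $\pi$ runs over the partitions of $[r]$. Here $E_1=1$, $O_1=E_2=0$ and $O_2=\int U$. Also $E_3$ is three times the variance of $\int U(x,y)\,dy$ when $O_2=0$, and this is the source of Goodman's inequality. We show that no such positivity holds beyond $r=3$.

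\begin{lemma}\label{lem:positive}
There is a balanced kernel $U$ with $O_r(U)>0$ for all $r\ge3$ and $E_r(U)>0$ for all $r\ge4$.
\end{lemma}

\begin{proof}
Let $f$ equal $1$ with probability $\frac13$ and $-\frac12$ with probability $\frac23$. Then $\E f=0$, and $\E f^j>0$ for $j\ge2$. For $U(x,y)=f(x)f(y)$ we have $t(H,U)=\prod_i\E f^{\deg(i)}$. This is always non-negative, and it is positive when $H$ has minimum degree at least two. Now consider the cycle $C_r$ and, for $r\ge4$, the same cycle with a chord.
\end{proof}

\begin{lemma}\label{lem:negative}
For every $r\ge4$ there is a balanced kernel $U$ with $E_r(U)<0$.
\end{lemma}

\begin{proof}
We use three constructions, which together cover all $r\ge4$. Implied constants may depend on $r$.

\medskip\noindent\emph{Case 1: $r\equiv0,1\pmod4$.}
Here $K_r$ has an even number of edges, and we make it the dominant term using quadratic forms, following Thomason \cite{thomason}. Let $Q$ be the form on $\F_2^{2n}$ that is the sum of $n$ copies of $a^2+ab+b^2$. Its polar form $B$ is nondegenerate, and $\E(-1)^{Q}=(-\frac12)^n$. On the set $\{x:Q(x)=1\}$, with the uniform measure, let $U_0(x,y)=(-1)^{B(x,y)}$. The indicator of this set is $\frac12(1-(-1)^{Q(x)})$. So, as $n\to\infty$,
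\[
t(H,U_0)=(1+o(1))\sum_{D\subseteq[r]}(-1)^{|D|}\,\E(-1)^{q_{H,D}},\qquad q_{H,D}=\sum_{ij\in E(H)}B(x_i,x_j)+\sum_{i\in D}Q(x_i),
\]
where the $x_i$ are uniform in $\F_2^{2n}$.

The polar form of $q_{H,D}$ is $M\otimes B$, where $M$ is the adjacency matrix of $H$ with ones added at the diagonal positions in $D$. Hence $|\E(-1)^{q_{H,D}}|\le2^{-n\operatorname{rank}M}$. A symmetric matrix of rank one over $\F_2$ has the form $vv^T$. So for connected $H$ the rank is at least two, unless $H=K_r$ and $D=[r]$. In that case $q_{H,D}=Q(x_1+\dots+x_r)$. Therefore
\[
t(K_r,U_0)=(1+o(1))(-1)^{r+n}2^{-n},
\]
while $t(H,U_0)=O(4^{-n})$ for every other connected $H$ on $[r]$.

On the product space, put $U((x,x'),(y,y'))=U_0(x,y)f(x')f(y')$, with $f$ as in Lemma \ref{lem:positive}. This kernel is balanced, and $t(H,U)=t(H,U_0)\prod_i\E f^{\deg(i)}$. So $E_r(U)<0$ when $n$ is large and $r+n$ is odd.

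\medskip\noindent\emph{Case 2: $r$ is odd and $r\ge7$.}
Put $h=(r+1)/2\ge4$ and $n=N^h$, where $N$ is a large integer. On $\{-1,1\}^{n+1}$ let
\[
U(x,y)=\epsilon\Big(x_0y_0-\frac1N\sum_{l=1}^nx_ly_l\Big),
\]
where $\epsilon$ is small in terms of $N$. Since $U(-x,y)=-U(x,y)$, the kernel is balanced, and $t(H,U)=0$ unless all degrees of $H$ are even.

A connected graph on $[r]$ with even degrees and an even number of edges has at least $r+1$ edges. If it has exactly $r+1$, then it consists of two cycles that share one vertex, of lengths $i$ and $2h-i$ with $3\le i\le2h-3$. Integrating over all but one vertex of an $i$-cycle gives the constant $\epsilon^im_i$, where $m_i=1+(-1)^iN^{h-i}$. Consequently
\[
E_r(U)=\epsilon^{r+1}\,\frac{r!}8\sum_{i=3}^{2h-3}m_im_{2h-i}+O_N(\epsilon^{r+2}).
\]
We have $m_im_{2h-i}=2+(-1)^i(N^{h-i}+N^{i-h})$. So the sum equals $-2N^{h-3}+O(N^{h-4})$, which is negative for large $N$.

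\medskip\noindent\emph{Case 3: $r\equiv2\pmod4$.}
Now the cycle $C_r$ is even and contributes a positive term. We outweigh it with graphs that pass through one vertex of a small exceptional set. Take two copies of $\{-1,1\}^n$, called the \emph{bulk} and the \emph{hubs}, of total measure $1-\delta$ and $\delta$. For a hub $w$ and a bulk point $x$, write $g=\langle w,x\rangle/\sqrt n$. Put
\[
u(g)=\tfrac13(\sin g+\cos g-\E\cos g),
\]
the expectation being over $x$. Let $U(w,x)=u(g)$, let $U(x,y)=\epsilon\langle x,y\rangle/n$ on the bulk, and let $U=0$ between hubs. The integral of $U$ in one variable over either copy vanishes, so $U$ is balanced.

Write $\alpha=\E[g\,u(g)]$ and $\beta=\E[g^2u(g)]$. By the central limit theorem,
\[
\alpha\to\tfrac13e^{-1/2}\quad\text{and}\quad\beta\to-\tfrac13e^{-1/2}\qquad\text{as }n\to\infty.
\]
For hubs $w,w'$ at Hamming distance $\Delta$, let $T(w,w')=\E_x[U(w,x)U(w',x)]$. Then
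\[
9\,T(w,w')=\cos^{\Delta}(2/\sqrt n)-\cos^{2n}(1/\sqrt n)=e^{-2\Delta/n}-e^{-1}+O(1/n).
\]
For random hubs $\Delta$ is binomial, so $\E|T|^{r-2}\le\E T^4=O(n^{-2})$.

Set $\delta=\theta\epsilon^{r/2}$, and let $\epsilon\to0$ with $n$ and $\theta$ fixed. Split $t(H,U)$ according to the set $S$ of vertices of $H$ that are sent to hubs. A term vanishes if $H$ has a vertex of degree one or $S$ spans an edge. Otherwise it is $O(\delta^{|S|}\epsilon^{e(H-S)})$. We list the terms of $E_r(U)$ that are not $o(\epsilon^r)$, omitting powers of $1-\delta$.
\begin{itemize}
\item If $S$ is empty, then $H$ has at least $r$ edges, with equality only for a cycle. A cycle contributes $\epsilon^rn^{1-r}$.

\item If $|S|=1$, then $H-S$ has no isolated vertex, and so has at least $r/2$ edges. In the case of equality it consists of $(r-4)/2$ disjoint edges and a path with three vertices. The hub is then joined to all vertices of $H-S$, except possibly the middle of the path. As $r/2$ is odd, $e(H)$ is even exactly when the hub is joined to the middle as well. Now $\E_x[U(w,x)U(x,y)]=\frac{\epsilon\alpha}{n}\cdot\frac{\langle w,y\rangle}{\sqrt n}$. So each edge of $H-S$ that is a component gives a factor $\epsilon\alpha^2/n$, and the path gives $(\epsilon\alpha/n)^2\beta$. The contribution is $\delta(\epsilon/n)^{r/2}\alpha^{r-2}\beta$.

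\item If $|S|=2$, then $H-S$ must have no edges, so $H=K_{2,r-2}$. The contribution is $\delta^2\,\E T^{r-2}$.
\end{itemize}
Terms with $|S|\ge3$ are $O(\delta^3)=o(\epsilon^r)$. Hence there are positive integers $k_0,k_1,k_2$, depending only on $r$, such that
\[
\lim_{\epsilon\to0}\epsilon^{-r}E_r(U)=k_0n^{1-r}+k_1\theta n^{-r/2}\alpha^{r-2}\beta+k_2\theta^2\,\E T^{r-2}.
\]
Take $\theta=n^{(3-r)/2}$. The first and last terms are $O(n^{1-r})$, while the middle one is negative and of order $n^{3/2-r}$. So the limit is negative for large $n$.
\end{proof}

It remains to combine these kernels so as to hit prescribed values exactly. We place them on small disjoint intervals. Densities of connected graphs are then additive, an observation that goes back to Erd\H{o}s, Lov\'asz and Spencer \cite{els}.

\begin{proof}[Proof of Theorem \ref{thm:local}]
For a kernel $U$, let
\[
v(U)=\big(O_3(U),E_4(U),O_4(U),\dots,E_R(U),O_R(U)\big)\in\mathbb R^{2R-5}.
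\]
Let $D_x$ be the linear map that multiplies the coordinates with index $r$ by $x^r$. A \emph{copy of $U$ of size $x$} is obtained by rescaling $U$ to $J\times J$, for an interval $J$ of length $x$, and extending it by zero. Its vector is $D_xv(U)$. Copies on disjoint intervals add their vectors, and a sum of such copies of balanced kernels is balanced.

We claim that the vectors of balanced kernels generate $\mathbb R^{2R-5}$ as a convex cone. If not, some nonzero linear functional is non-negative on all of them. Let $r$ be the least index that occurs in it, and let $aE_r+bO_r$ be its part of index $r$, where $a=0$ if $r=3$. Applying the functional to copies of size $x\to0$ shows that $aE_r(U)+bO_r(U)\ge0$ for every balanced $U$. Replacing $U$ by $-U$ preserves $E_r$ and reverses the sign of $O_r$, so $aE_r(U)\ge0$ for every balanced $U$. Lemmas \ref{lem:positive} and \ref{lem:negative} now give $a=0$. Then $\pm bO_r(U)\ge0$, and Lemma \ref{lem:positive} gives $b=0$. This contradiction proves the claim.

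Write each standard basis vector, and its negative, as a non-negative combination of such vectors. This produces nonzero balanced kernels $U_1,\dots,U_m$, with vectors $v_1,\dots,v_m$, and continuous functions $s_j:\mathbb R^{2R-5}\to[0,\infty)$ such that $z=\sum_js_j(z)v_j$ for all $z$. For $s\ge0$ define
\[
\gamma_j(s)=\lfloor s\rfloor v_j+D_{s-\lfloor s\rfloor}v_j .
\]
This is continuous in $s$ and differs from $sv_j$ by a bounded amount. So the continuous map $\Phi(z)=\sum_j\gamma_j(1+s_j(z))$ satisfies $\|\Phi(z)-z\|\le M$ for some constant $M$. If $\|y\|\le1$, the map $z\mapsto y+z-\Phi(z)$ sends the ball of radius $M+1$ into itself. By Brouwer's theorem, $\Phi(z)=y$ for some $z$ in this ball.

Choose $x>0$ so that $x\sum_j(1+s_j(z))\le\frac12$ throughout the ball. Given $y$ and $z$ as above, put $\sigma_j=1+s_j(z)$. For each $j$, take $\lfloor\sigma_j\rfloor$ copies of $U_j$ of size $x$, and one more of size $x(\sigma_j-\lfloor\sigma_j\rfloor)$. Place all these copies on disjoint subintervals of $[0,\frac12]$. Their sum is a nonzero balanced kernel with vector $D_xy$. Hence every vector in some neighborhood $\mathcal N$ of the origin belongs to a nonzero balanced kernel supported on $[0,\frac12]^2$.

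Now let $a_r,b_r$ be as in the theorem. The equations \eqref{eq:expand} with $O_2=0$ are triangular. They determine required values $E_r^*,O_r^*$, for $3\le r\le R$, which depend continuously on the $a_r,b_r$ and vanish when $a_r=b_r=2^{-\binom r2}$ for all $r$. Moreover $E_3^*=4(a_3+b_3)-1\ge0$.

Let $U_*(x,y)=\frac12(h(x)+h(y))$, where $h$ takes each of the values $\pm1$ on half of $[0,1]$. Then $O_2(U_*)=0$ and $E_3(U_*)=\frac34$. Place in $[\frac12,1]$ a copy of $U_*$ of size $\theta$, where $\frac34\theta^3=E_3^*$. If $\epsilon$ is small enough, then $\theta\le\frac12$ and
\[
(O_3^*,E_4^*,O_4^*,\dots,E_R^*,O_R^*)-D_\theta v(U_*)\in\mathcal N .
\]
Add a nonzero balanced kernel on $[0,\frac12]^2$ with this vector. It contributes nothing to $O_2$ or $E_3$. The resulting kernel $U$ is nonzero, has mean zero, and takes all the required values. So $W=(1+U)/2$ is the desired graphon.
\end{proof}

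\section{Concluding remarks}\label{sec:conclusion}

We have shown that a single coloring can beat the random one for any finite set of clique sizes greater than three, and for no infinite set. The main open problem is whether the order of the quantifiers in Theorem \ref{thm:main} matters on the diagonal.

\begin{question}
Is $c_r=2^{-(1/2+o(1))r^2}$?
\end{question}

By Theorem \ref{thm:uniform}, a counterexample cannot be approximated in $L^1$ by step graphons with subexponentially many steps. For $p\ne\frac12$ the corresponding uniform statement is false, by the example in Section \ref{sec:uniform}. The geometric colorings of Ma, Shen and Xie \cite{msx} likewise beat the random exponent for cliques of unequal sizes. So a positive answer would have to use the symmetry between the two colors.

The scales in Corollary \ref{cor:scales} are very far apart because of our use of regularity. We know of no obstacle to a much stronger statement.

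\begin{question}
Does Corollary \ref{cor:scales} remain true under the weaker assumption $t_{j+1}\ge2t_j$?
\end{question}

A positive answer would show that every coloring has at least the random exponent for almost all clique sizes, in the sense of logarithmic density.

\end{document}
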